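\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wnot}{w_\mathrm{o}}
\newcommand{\Lo}{L^\circ}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Nonnegative and oscillatory elements for positive structures]
{Nonnegative and oscillatory elements\\ in Lie groups with a positive structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 22E46; Secondary 14M15, 15B48, 20F55.}
\keywords{$\Theta$-positivity, generalized minor, oscillatory element}

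\begin{abstract}
For every positive structure in the sense of O.~Guichard and A.~Wienhard,
we show that the nonnegative monoid is defined by the nonnegativity of
explicit minors. We also characterize its oscillatory elements, and find the
smallest power that makes all of them positive.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to establish two basic theorems on totally
nonnegative matrices for all positive structures on real simple Lie groups.
Let us first recall their classical form. The first one goes back to
A.~Whitney~\cite{whitney} and C.~Loewner~\cite{loewner}.

\begin{theorem}
\label{th:LW classical}
A matrix in $SL_n(\RR)$ has nonnegative minors if and only if it is a product
of positive diagonal matrices and matrices $1+tE_{i,i\pm1}$ with $t>0$.
Such matrices form the closure of the set of matrices with positive minors.
\end{theorem}

The second one is due to F.~R.~Gantmacher and M.~G.~Krein~\cite{GK}.

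\begin{theorem}
\label{th:GK classical}
Let $x\in SL_n(\RR)$ have nonnegative minors. Some power of $x$ has positive
minors if and only if all entries $x_{i,i\pm1}$ are positive. In that case
the power $x^{n-1}$ has positive minors.
\end{theorem}

G.~Lusztig~\cite{lusztig} defined the totally nonnegative monoid of a split
group by generators. S.~Fomin and A.~Zelevinsky~\cite{FZosc} then proved both
theorems for this monoid, in terms of the generalized minors of~\cite{FZ}.

O.~Guichard and A.~Wienhard~\cite{GW} discovered that Lusztig's monoids form
one of four families of \emph{positive structures}. The other three live in
Hermitian groups of tube type, in the groups $SO(p,q)$ with $3\le p<q$, and in
four exceptional groups. These structures underlie the theory of higher rank
Teichm\"uller spaces. Their monoids are again defined by generators. In the
Hermitian case, one obtains the well studied compression semigroup of a
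symmetric cone (see~\cite{koufany}). For the last two families, it is pointed
out in \cite[Section~4.1]{GW} that no direct characterization of the monoid is
known, even when the group is split.

We give such a characterization, with one statement and one proof for all four
families (Theorem~\ref{th:LW}). For $SO(p,q)$, it involves only ordinary minors
(Corollary~\ref{cor:SO}). We then extend Theorem~\ref{th:GK classical} to all
positive structures, with the best possible exponent (Theorems~\ref{th:osc}
and~\ref{th:exp}).

The arguments of~\cite{FZosc} rest on parametrizations of the nonnegative parts
of double Bruhat cells, and on the fact that the cell of a product of
generators does not depend on their parameters. The latter fails in general,
and minors need not have nonnegative coefficients as polynomials in the
parameters (Example~\ref{ex:square}). Our proof of Theorem~\ref{th:LW} uses no
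parametrization. It combines the determinantal step
of~\cite[Section~5.3]{FZosc} with a form of the twist map of~\cite{BFZ,BZ}.
To find the exponent, we follow a product of generators in the Weyl group of
the \emph{long} roots, and control the resulting word by means of a projective
geometry attached to the Levi subgroup.

The closest recent work is~\cite{GW2}, where the nonnegative monoid is shown to
be closed and to have a Gaussian decomposition, and positive elements are shown
to be proximal. The first two facts are recovered below. Forthcoming work of
Greenberg, Kaufman, Niemeyer, and Wienhard on cluster structures for these
groups is announced there. For the symplectic group, the link between
positivity of products and Kalman's controllability condition is familiar in
control theory (see, e.g.,~\cite{bougerol}).

\section{Terminology and notation}

We refer to~\cite{BT} for the structure of real reductive groups, and
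to~\cite{GW} for positive structures.

Let $G$ be the group of real points of a simply connected simple algebraic
group over~$\RR$. Fix a maximal split torus. Let $Z$ be its centralizer,
$\Sigma$ the restricted root system, $\alpha_i$ ($i\in I$) the simple roots,
and $W$ the Weyl group, with simple reflections $s_i$ and longest
element~$\wnot$. Let $B=ZN$ and $B_-=ZN_-$ be the opposite minimal parabolic
subgroups.

Fix a nonempty subset $\Theta\subset I$, and put $J=I\setminus\Theta$. Let
$P=LU\supset B$ and $P_-=LU_-\supset B_-$ be the parabolic subgroups whose
common Levi subgroup $L$ has Weyl group $W_J=\langle s_j:j\in J\rangle$. We
write $\Lo$ for the identity component of~$L$; one has $L=Z\Lo$. For
$i\in\Theta$, let $\mathfrak u_i$ be the sum of the root spaces for the roots
congruent to $\alpha_i$ modulo the span of the $\alpha_j$, $j\in J$.
A \emph{positive structure} is a choice of a nonzero $\Lo$-invariant closed
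convex cone, containing no line, in each~$\mathfrak u_i$.
By \cite[Theorem~1.1]{GW}, it exists in the following cases only. Either $G$ is
split and $\Theta=I$, or $\Theta$ corresponds to the long simple roots and
\begin{itemize}
\item $\Sigma$ has type $C_r$, $r\ge2$, and $G$ is Hermitian of tube type; or
\item $\Sigma$ has type $B_p$, and $G=Spin(p,q)$ with $3\le p<q$; or
\item $\Sigma$ has type $F_4$, and $G$ is a real form of $F_4$, $E_6$, $E_7$,
or~$E_8$.
\end{itemize}
We fix a positive structure from now on. For $i\in\Theta$, the root space of
$\alpha_i$ is a line.

Let $x\mapsto x^T$ be the composition of inversion with a Cartan involution
adapted to our torus. For each $i\in I$, choose a homomorphism
$\varphi_i:SL_2(\RR)\to G$ attached to $\alpha_i$ and commuting with
transposition, and put
\[
x_i(t)=\exp(te_i)=\varphi_i\mat1t01,\quad
y_i(t)=\exp(tf_i)=x_i(t)^T,\quad
\overline{s}_i=\varphi_i\mat0{-1}10 .
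\]
Note that $\overline s_j\in\Lo$ for $j\in J$. For $i\in\Theta$, we choose the
sign of $e_i$ so that it lies in the given cone. Thus
\begin{equation}
\label{eq:sign}
l\in\Lo,\quad \Ad(l)e_i=ce_i\quad\Longrightarrow\quad c>0,
\end{equation}
and the same holds for~$f_i$. The cone in $\mathfrak u_i$ is a half-line or a
symmetric cone, and its elements are the sums of vectors $\Ad(l)e_i$ with
$l\in\Lo$ (see \cite[Section~5]{GW} and the spectral theorem in~\cite{FK}).

An \emph{upper} (resp.\ \emph{lower}) \emph{factor of index} $i\in\Theta$ is an
$\Lo$-conjugate of $x_i(t)$ (resp.\ $y_i(t)$) with $t>0$. These factors
generate monoids $U^{\ge0}$ and $U_-^{\ge0}$, respectively. The
\emph{nonnegative monoid} $G_{\ge0}$ of~\cite{GW} is generated by $U_-^{\ge0}$,
$\Lo$, and~$U^{\ge0}$. Its interior is denoted by $G_{>0}$, and the elements of
$G_{>0}$ are called \emph{positive}.

The monoid $G_{\ge0}$ is stable under transposition. It is also stable under
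the automorphism $x\mapsto x^\theta$, the composition of the Cartan involution
with the automorphism that acts by $-1$ on all simple root spaces and trivially
on~$Z$. This automorphism preserves $\Lo$, interchanges $U$ with $U_-$ and
$x_i(t)$ with $y_i(t)$, and inverts every~$\overline s_i$.

For $i\in\Theta$, exactly one absolute simple root restricts to~$\alpha_i$. The
corresponding fundamental weight $\omega_i$ is a real character of~$P$. So the
fundamental representation has a real form $V_i$, with a highest vector $v_i$
whose line is stable under~$P$. Give $V_i$ a Euclidean product such that $x^T$
is adjoint to $x$ and $\langle v_i,v_i\rangle=1$, and put
$\Delta^i(x)=\langle v_i,xv_i\rangle$.

The common kernel of the $\omega_i$ in $L$ is the group of real points of a
simply connected semisimple group, and so is connected. Hence
\begin{equation}
\label{eq:L}
\Lo=\{l\in L:\ \Delta^i(l)>0\text{ for all }i\in\Theta\}.
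\end{equation}
The open set $G_0=U_-LU$ is given by the conditions $\Delta^i\ne0$,
$i\in\Theta$. We write its elements as $x=[x]_-[x]_0[x]_+$; then
$\Delta^i(x)=\Delta^i([x]_0)$.

Let $\Omega$ be the set of all products
$l\,\overline s_{i_1}\cdots\overline s_{i_m}$, where $l\in\Lo$ and
$(i_1,\dots,i_m)$ is a reduced word in~$W$, possibly empty. We define the
\emph{$\Theta$-minors} to be the functions
\[
\Delta^i_{u,u'}(x)=\langle uv_i,\;xu'v_i\rangle
\qquad(i\in\Theta,\ \ u,u'\in\Omega).
\]
If $\Theta=I$, these are the generalized minors of~\cite{FZ}, up to positive
constants. In general, they come in finitely many continuous families.

\section{Main results}

Our first result extends Theorem~\ref{th:LW classical}.

\begin{theorem}
\label{th:LW}
For any positive structure, the following conditions on $x\in G$ are
equivalent:
\begin{itemize}
\item[(a)] every $\Theta$-minor of $x$ is nonnegative;
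\item[(b)] $x$ is a limit of elements whose $\Theta$-minors are all positive;
\item[(c)] $x\in G_{\ge0}$.
\end{itemize}
In {\rm(a)}, it is enough to test the minors $\Delta^i_{u,u'}$ in which $u$ or
$u'$ lies in $\Lo\cup\Lo\overline s_i$.
\end{theorem}

Let $K_i\subset V_i$ be the closed convex cone generated by $G_{\ge0}v_i$.

\begin{corollary}
\label{cor:cones}
An element $x\in G$ lies in $G_{\ge0}$ if and only if $xK_i\subset K_i$ for all
$i\in\Theta$. Moreover, $G_{\ge0}$ is maximal among the subsemigroups of $G$ on
which all the functions $\Delta^i$ are nonnegative.
\end{corollary}

Let us spell out Theorem~\ref{th:LW} for the orthogonal groups. Put $k=p-1$,
and let $M$ be a Lorentzian space of signature $(1,q-p+1)$ with a chosen future
cone. We obtain $\RR^{p,q}$ by adding to $M$ mutually orthogonal hyperbolic
planes with isotropic bases $\ep_j,\ep_j^*$ ($1\le j\le k$), normalized by
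$(\ep_j,\ep_j^*)=(-1)^{k-j+1}$. For $j<k$ and for a future null vector
$a\in M$, define
\begin{equation}
\label{eq:SO}
\begin{aligned}
f_j&:\ \ep_j\mapsto\ep_{j+1},&&\ep^*_{j+1}\mapsto\ep_j^*;\\
f_a&:\ \ep_k\mapsto a,&&m\mapsto(a,m)\,\ep_k^*\quad(m\in M),
\end{aligned}
\end{equation}
all other components being zero. The lower factors are the exponentials of
positive multiples of these operators. We use the Euclidean product in which
the $\ep_j$, the $\ep_j^*$, and a Lorentz frame of $M$ are orthonormal.
Consider the list
\begin{equation}
\label{eq:list}
(z^a_1,\dots,z^a_{2p-1})=(\ep_1,\dots,\ep_k,\,a,\,\ep_k^*,\dots,\ep_1^*),
\end{equation}
and let $x[a,b]$ be the square matrix with entries
$\langle z^a_i,xz^b_j\rangle$. Call a subset of $[1,2p-1]$ \emph{admissible} if
it has at most $p-1$ elements and no two distinct elements add up to~$2p$.

\begin{corollary}
\label{cor:SO}
An element $x$ of the identity component of $SO(p,q)$ lies in the image of
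$G_{\ge0}$ if and only if, for all future null vectors $a,b\in M$, every minor
of $x[a,b]$ with admissible row and column sets is nonnegative.
\end{corollary}

\begin{example}
\label{ex:square}
Let $(p,q)=(3,4)$. Take the null vectors $a,a'=(1,\pm1,0)$ and
$b,b'=(1,0,\pm1)$, put $m=t_1b+t_2b'$, and let
\[
x=\exp(f_a)\exp(f_1)\exp(t_1f_b)\exp(t_2f_{b'})\exp(f_1)\exp(f_{a'}).
\]
By~\eqref{eq:SO}, the coefficient of $\ep_2^*\wedge\ep_1^*$ in
$x(\ep_1\wedge\ep_2)$ equals
\[
(m,a)(m,a')-\tfrac12(m,m)(a,a')=(t_1-t_2)^2 .
\]
This $\Theta$-minor vanishes for some positive values of the parameters, but
not for all.
\end{example}

The next theorem is an easy supplement to the results of~\cite{GW}. We write
$\overline w_{\mathrm o}$ for the product of the $\overline s_i$ along a reduced
word for~$\wnot$.

\begin{theorem}
\label{th:pos}
An element $x\in G_{\ge0}$ is positive if and only if it satisfies any one of
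the following conditions:
\begin{itemize}
\item[(d)] every $\Theta$-minor of $x$ is positive;
\item[(e)] $\Delta^i_{\overline w_{\mathrm o},1}(x)>0$ and
$\Delta^i_{1,\overline w_{\mathrm o}}(x)>0$ for all $i\in\Theta$;
\item[(f)] $x\in P\wnot P\cap P_-\wnot P_-$.
\end{itemize}
\end{theorem}

We call $x\in G_{\ge0}$ \emph{oscillatory} if some power of $x$ is positive.
Put $d=|J|+1$.

\begin{theorem}
\label{th:osc}
The following conditions on $x\in G_{\ge0}$ are equivalent:
\begin{itemize}
\item[(g)] $x$ is oscillatory;
\item[(h)] $\Delta^i_{l\overline s_i,1}(x^d)>0$ and
$\Delta^i_{1,l\overline s_i}(x^d)>0$ for all $i\in\Theta$ and $l\in\Lo$;
\item[(i)] no $\Lo$-conjugate of $x$ lies in a proper parabolic subgroup that
contains $B$ or~$B_-$.
\end{itemize}
\end{theorem}

Let $m(G,\Theta)$ be the least $m\ge1$ such that $x^m$ is positive for every
oscillatory~$x$. For $\Theta=I$, this number was found in~\cite{FZosc}. The
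remaining cases are as follows.

\begin{theorem}
\label{th:exp}
If $\Theta\ne I$, then $m(G,\Theta)$ exists and equals half the Coxeter number
of~$\Sigma$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & tube type, rank $r$ & $Spin(p,q)$ & exceptional\\
\hline
$\Sigma$ & $C_r$ & $B_p$ & $F_4$\\
\hline
$d$ & $r$ & $2$ & $3$\\
\hline
$m(G,\Theta)$ & $r$ & $p$ & $6$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\section{Proof of Theorem~\ref{th:LW}}

Here we prove that (a) and (c) are equivalent, and deduce the two corollaries.
Condition~(b) is treated at the end of Section~\ref{sec:pos}.

\subsection{Proof of $({\rm c})\Rightarrow({\rm a})$}
\label{sec:c-a}

\begin{lemma}
\label{lem:pair}
Let $\exp(e)$ be an upper factor of index $i$, and $\exp(f)$ a lower factor of
index~$j$. Either $[e,f]=0$, or $i=j$ and the pair $(e,f)$ is $\Lo$-conjugate
to $(se_i,tf_i)$ with $s,t>0$.
\end{lemma}

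\begin{proof}
If $i\ne j$, then $[e,f]=0$ because no root has coefficients of both signs.
Let $i=j$. We may assume that $e=se_i$ and $f=t\Ad(l)f_i$ with $l\in\Lo$. The
Bruhat decomposition of $L$ gives $l=n_-\dot w\,n$, where $n_-\in N_-\cap L$,
$n\in N\cap L$, and $\dot w\in\Lo$ represents some $w\in W_J$. Since $n_-$
fixes $e_i$ and $n$ fixes $f_i$, we may assume that $l=\dot w$. If
$w\alpha_i=\alpha_i$, we are done by~\eqref{eq:sign}. Otherwise, inspection of
the three root systems shows that $\alpha_i$ and $w\alpha_i$ are orthogonal
long roots. Their difference is not a root, so $[e,f]=0$.
\end{proof}

Let $P_{\ge0}$ denote the monoid $\Lo U^{\ge0}$. By Lemma~\ref{lem:pair} and
the Gaussian decomposition in $SL_2(\RR)$, a lower factor can be moved to the
left past an upper factor, which gets replaced by an element of~$P_{\ge0}$.
It can also be moved past an element of~$\Lo$. So for any $\pi\in P_{\ge0}$
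and any lower factor $y$, we have
\begin{equation}
\label{eq:move}
\pi y=y'\pi',\qquad
\pi'\in P_{\ge0},\quad y'\text{ a lower factor of the same index as }y .
\end{equation}
It follows that $G_{\ge0}=U_-^{\ge0}\Lo U^{\ge0}$. In particular,
$\langle gv_i,g'v_i\rangle=\Delta^i(g^Tg')>0$ for $g,g'\in G_{\ge0}$. Hence any
two vectors of $K_i$ have a nonnegative inner product.

The cone $K_i$ is stable under $G_{\ge0}$, so it remains to show that
$\Omega v_i\subset K_i$. Let $(j,i_2,\dots,i_m)$ be a reduced word, and assume
by induction that $v=\overline s_{i_2}\cdots\overline s_{i_m}v_i$ lies
in~$K_i$. If $j\in J$, then $\overline s_j\in\Lo$ preserves~$K_i$. Let
$j\in\Theta$. Since the word is reduced, $v$ is a highest vector for
$\varphi_j(SL_2)$, of some weight $a\ge0$. Therefore
\begin{equation}
\label{eq:limit}
\overline s_jv=\frac{f_j^a}{a!}\,v=\lim_{t\to+\infty}t^{-a}y_j(t)v\in K_i ,
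\end{equation}
as required.

\subsection{Proof of $({\rm a})\Rightarrow({\rm c})$}

Let $\mathcal N\subset G$ be the set on which the minors named in the last
sentence of Theorem~\ref{th:LW} are nonnegative. It contains $G_{\ge0}$, and is
stable under transposition and under multiplication by $\Lo$ on either side.

\begin{lemma}
\label{lem:key}
Let $x\in\mathcal N$, and let
$\overline w=\overline s_{i_1}\cdots\overline s_{i_m}$ for a reduced word
$(i_1,\dots,i_m)$. If $\overline w^{\,-1}x\in G_0$, then $x\in G_0$ and
\[
[\overline w^{\,-1}x]_+\in U^{\ge0}\,[x]_+ .
\]
\end{lemma}

\begin{proof}
Let $g=(\overline s_{i_1}\cdots\overline s_{i_{k-1}})^{-1}x$, $i=i_k$, and
$g'=\overline s_i^{\,-1}g$. By descending induction on~$k$, it suffices to show
that $g'\in G_0$ implies $g\in G_0$ and $[g']_+\in U^{\ge0}[g]_+$. This is clear
for $i\in J$, so let $i\in\Theta$.

The numbers $\Delta^j(g')$ are nonzero, and they are nonnegative because
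$x\in\mathcal N$. By~\eqref{eq:L}, $[g']_0\in\Lo$. Multiplying $x$ on the right
by $[g']_0^{-1}$ affects neither the hypothesis nor the claim, so we may assume
that $[g']_0=1$. Then
\[
g'=n'\,y_i(a)\,x_i(b)\,u',\qquad
n'\in N_-\cap\overline s_iN_-\overline s_i^{\,-1},\quad
u'\in U\cap\overline s_iN\overline s_i^{\,-1},
\]
for some real $a$ and~$b$. Consequently,
\[
g=n''\,\varphi_i\mat{-a}{-1-ab}{1}{b}\,u',\qquad
n''=\overline s_in'\overline s_i^{\,-1}.
\]
Both $(n'')^T$ and $u'$ fix the vectors $v_i$ and $\overline s_iv_i$. So the
four entries of this $2\times2$ matrix are the coefficients of $g$ between these
two vectors. They are nonnegative since $x\in\mathcal N$. From $-a\ge0$ and
$-1-ab\ge0$, we get $a<0$. Thus $g\in G_0$, with $[g]_+=x_i(b+1/a)\,u'$, and
$[g']_+=x_i(-1/a)\,[g]_+$.
\end{proof}

Now let $x\in\mathcal N$. By the Bruhat decomposition, $x=z\overline wb$, where
$\overline w=\overline s_{i_1}\cdots\overline s_{i_m}$ for a reduced word,
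$b\in B$, and $z\in N\cap\overline wN_-\overline w^{\,-1}$. The last group is
the product of its intersections with $L$ and with~$U$. After multiplying $x$
on the left by an element of $N\cap L\subset\Lo$, we may assume that $z\in U$.

We have $\overline w^{\,-1}x\in N_-b\subset G_0$. Hence
$[\overline w^{\,-1}x]_+=[b]_+$, and $[b]_0\in\Lo$ by~\eqref{eq:L}.
Lemma~\ref{lem:key} shows that $x\in G_0$ and $[b]_+\in U^{\ge0}[x]_+$. Write
$n=[x]_-$ and $l=[x]_0$; again $l\in\Lo$. Cancelling $[x]_+$ from
$x=z\overline wb$, we obtain
\[
nl=z\,\overline w\,\pi,\qquad \pi\in P_{\ge0}.
\]
Let us apply $\theta$ to this equation. With
$\widetilde w=\overline s_{i_m}\cdots\overline s_{i_1}$, the result is
\[
\widetilde w^{\,-1}\pi^\theta
=(z^\theta)^{-1}\cdot l^\theta\cdot(l^{-1}nl)^\theta\ \in\ U_-\,L\,U .
\]
The element $\pi^\theta$ lies in $G_{\ge0}\subset\mathcal N$, and
$[\pi^\theta]_+=1$. A second application of Lemma~\ref{lem:key} gives
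$(l^{-1}nl)^\theta\in U^{\ge0}$. Thus $[x]_-\in U_-^{\ge0}$. The same argument
for $x^T$ yields $[x]_+\in U^{\ge0}$, and so $x\in G_{\ge0}$. \qed

\subsection{Proof of Corollaries~\ref{cor:cones} and~\ref{cor:SO}}

If $x$ preserves all the cones $K_i$, then it satisfies~(a), by
Section~\ref{sec:c-a}. If $x$ belongs to a semigroup containing $G_{\ge0}$ on
which all $\Delta^i$ are nonnegative, then $\langle gv_i,xg'v_i\rangle\ge0$ for
all $g,g'\in G_{\ge0}$, and (a) follows again. This proves
Corollary~\ref{cor:cones}.

For $Spin(p,q)$, we have $V_i=\bigwedge^i\RR^{p,q}$ and
$v_i=\ep_1\wedge\dots\wedge\ep_i$, for $1\le i\le p-1$. The group $\Lo$ acts on
the $\ep_j$ and $\ep_j^*$ by positive scalars, and permutes the future null
rays transitively. By \eqref{eq:SO}, \eqref{eq:limit}, and induction, each
vector in $\Omega v_i$ is a positive multiple of the wedge product of an
admissible sublist of some list~\eqref{eq:list}. All these wedge products
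occur, since $W$ permutes the corresponding weights transitively. So
Corollary~\ref{cor:SO} is a restatement of
$({\rm a})\Leftrightarrow({\rm c})$. \qed

\section{Proof of Theorem~\ref{th:pos}}
\label{sec:pos}

We use the following result of \cite[Theorems~1.3 and~1.4]{GW}. The interior
$U^{>0}$ of $U^{\ge0}$ in $U$ is a connected component of
$U\cap P_-\wnot P_-$, and its closure is~$U^{\ge0}$. The transposed statement
holds for~$U_-^{>0}$.

If $x\in G_{\ge0}$ satisfies~(f), then this result gives $[x]_+\in U^{>0}$ and
$[x]_-\in U_-^{>0}$. So $x$ lies in the open set $U_-^{>0}\Lo U^{>0}$, and is
positive.

The zero set of $\Delta^i$ is the closure of $B_-s_iB$. Since
$\Delta^i(x_i(t)\overline s_i)=t$, the function $\Delta^i$ takes negative values
near each of its zeros. The same is then true of its translates
$\Delta^i_{u,u'}$. Being nonnegative on $G_{\ge0}$, they cannot vanish at an
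interior point. Thus positive elements satisfy~(d).

Clearly (d) implies~(e). Finally, (e) says that
$x\in\overline w_{\mathrm o}G_0\cap G_0\overline w_{\mathrm o}^{\,-1}$, which
is~(f). \qed

\medskip

Since $U_-^{>0}\Lo U^{>0}$ is dense in $G_{\ge0}$, we also obtain the
implication $({\rm c})\Rightarrow({\rm b})$ of Theorem~\ref{th:LW}. The
implication $({\rm b})\Rightarrow({\rm a})$ holds by continuity.

\section{Proof of Theorem~\ref{th:osc}}

For $\Theta=I$, the theorem is contained in \cite[Theorem~3.3]{FZosc}. In the
rest of the paper, we assume that $\Theta\ne I$. In this section we prove
$({\rm g})\Rightarrow({\rm i})\Rightarrow({\rm h})$. The implication
$({\rm h})\Rightarrow({\rm g})$ is proved in Section~\ref{sec:upper}, together
with the bound on the exponent.

\subsection{Bruhat cells of nonnegative products}

For an element $v$ and a simple reflection $s$ of a Coxeter group, let $v*s$ be
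the longer of $v$ and~$vs$. Iterating this operation gives the \emph{Demazure
product} of a word. It is the largest element, in the Bruhat order, among the
products of all subwords.

\begin{lemma}
\label{lem:step}
If $g\in G_{\ge0}\cap BvB$, $i\in\Theta$, and $t>0$, then
$gy_i(t)\in B(v*s_i)B$.
\end{lemma}

\begin{proof}
Since $y_i(t)\in Bs_iB$, we only have to exclude the case where $vs_i<v$ and
$gy_i(t)\in Bvs_iB$. Let $\overline v$ be the product of the $\overline s_j$
along a reduced word for~$v$. Comparing weights, we see that
$\Delta^i_{\overline v,1}$ has no zeros on $BvB$ and vanishes on $Bvs_iB$. The
function $t\mapsto\Delta^i_{\overline v,1}(gy_i(t))$ is affine, nonnegative for
$t\ge0$, and nonzero at $t=0$. So it has no positive zeros.
\end{proof}

The long roots form a root system of type $A_1^r$, $D_p$, or $D_4$, according as
$\Sigma$ has type $C_r$, $B_p$, or~$F_4$. Let $W'$ be its Weyl group, with
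longest element~$\wnot'$. One index $\kappa\in\Theta$ is adjacent to $J$ in the
Dynkin diagram. We call it \emph{special}, and the other indices in $\Theta$
\emph{ordinary}. List the short simple roots as $\gamma_1,\dots,\gamma_{d-1}$,
starting with the neighbor of $\alpha_\kappa$, and put
\[
\beta_1=\alpha_\kappa,\qquad
\beta_{k+1}=s_{\gamma_k}\beta_k=\beta_k+2\gamma_k .
\]
We call the mutually orthogonal roots $\beta_1,\dots,\beta_d$ the
\emph{leaves}. The simple roots of $W'$ are the leaves and the $\alpha_i$ with
$i$ ordinary. The group $W_J\cong S_d$ permutes the former and fixes the
latter, and $W=W'\rtimes W_J$.

For $g\in G$, define $w(g)\in W'$ by $g\in Bw(g)P$. Then $g\in P\wnot P$ if and
only if $w(g)=\wnot'$. Let $g\in G_{\ge0}$, and let $y=ly_i(t)l^{-1}$ be a lower
factor. We have $gl\in Bw(g)\tau B$ for some $\tau\in W_J$, and
Lemma~\ref{lem:step} gives
\begin{equation}
\label{eq:step}
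w(gy)=w(g)*s_\beta\ \text{ in }W',\qquad \beta=\tau\alpha_i .
\end{equation}
Here $\beta=\alpha_i$ if $i$ is ordinary, and $\beta$ is some leaf if $i$ is
special. Lemma~\ref{lem:step} also shows that the coset $w(g)W_J$ can only go up
in the Bruhat order when $g$ is multiplied on the right by an element
of~$G_{\ge0}$. In particular, $G_{\ge0}\cap P\wnot P$ is a right ideal
of~$G_{\ge0}$.

\subsection{Points and rank}

The building of $L$ has type $A_{d-1}$, so it is the flag complex of a
projective geometry~$\Pi$. We measure subspaces by their \emph{rank}: a point
has rank~$1$, and $\Pi$ has rank~$d$. Let
$\emptyset=E_0\subset E_1\subset\dots\subset E_d=\Pi$ be the flag fixed by
$B\cap L$. The stabilizer of $E_1$ is the stabilizer of the line $\RR f_\kappa$.
So each special lower factor $ly_\kappa(t)l^{-1}$ has a well defined
\emph{point} $lE_1$, which determines it up to the parameter~$t$. The points of
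$E_k\setminus E_{k-1}$ are obtained by taking
\begin{equation}
\label{eq:position}
l=b\,\overline s_{\gamma_{k-1}}\cdots\overline s_{\gamma_1},
\qquad b\in N\cap L .
\end{equation}
The corresponding factors are $(N\cap L)$-conjugate to nontrivial elements of
the root subgroup of~$-\beta_k$.

For $0<\rho<d$, let $Q_\rho\supset B$ be the maximal parabolic subgroup obtained
by omitting the simple root~$\gamma_\rho$. Let $Q_0$ be the one obtained by
omitting $\alpha_\kappa$, and let $Q_d=G$. In all cases, $Q_\rho\cap L$ is the
stabilizer of~$E_\rho$.

\begin{lemma}
\label{lem:span}
Let $n$ be a product of lower factors. If the points of all its special factors
lie in $E_\rho$, then $n\in Q_\rho$. Otherwise $n\notin Q_\rho P$.
\end{lemma}

\begin{proof}
The first claim holds because the Levi subgroup of $Q_\rho$ has the roots
$\beta_1,\dots,\beta_\rho$ and all ordinary~$\alpha_i$. Suppose that
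$n\in Q_\rho P$, and let $y$ be its first factor with a point outside~$E_\rho$,
say in $E_k\setminus E_{k-1}$. The set $Q_\rho P$ is a union of cells $BvP$ that
is closed downwards in the Bruhat order. So it contains all initial subproducts
of~$n$, and therefore it contains~$y$. Since $y\in Bs_{\beta_k}B$, we get
$s_{\beta_k}=v\tau$, with $v$ in the Weyl group of $Q_\rho$ and $\tau\in W_J$.
As $k>\rho$, the long root $v^{-1}\beta_k$ is positive. Then
$\tau^{-1}v^{-1}\beta_k=-\beta_k$ is positive too, a contradiction.
\end{proof}

For $g\in G_{\ge0}$, write $[g]_-$ as a product of lower factors, and let
$\Span(g)$ be the subspace spanned by their points. By Lemma~\ref{lem:span},
\begin{equation}
\label{eq:span}
\Span(g)\subset lE_\rho\quad\Longleftrightarrow\quad g\in lQ_\rho P
\qquad(l\in\Lo).
\end{equation}
So $\Span(g)$ does not depend on the factorization. Let $\rk(g)$ be its rank.
Since $U$ is normal in $P$ and contained in $Q_\rho$, we see from
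\eqref{eq:span} that
\begin{equation}
\label{eq:equiv}
\Span(\pi g\pi')=[\pi]_0\Span(g)\qquad(\pi,\pi'\in P_{\ge0}).
\end{equation}
It follows, using~\eqref{eq:move}, that
\begin{equation}
\label{eq:product}
\Span(gg')=\Span(g)+[g]_0\Span(g')\qquad(g,g'\in G_{\ge0}),
\end{equation}
where the sum denotes the join of subspaces.

\begin{lemma}
\label{lem:growth}
Let $g\in G_{\ge0}$ and $k\ge0$. If $\rk(g^{k+1})=\rk(g^k)=\rho<d$, then an
$\Lo$-conjugate of $g$ lies in~$Q_\rho$. In particular, all powers of $g$ have
rank at most~$\rho$.
\end{lemma}

\begin{proof}
We have $\Span(g^k)\subset\Span(g^{k+1})$. After a conjugation, we may assume
that both are equal to~$E_\rho$. By~\eqref{eq:product},
$E_\rho=\Span(g)+[g]_0E_\rho$. So $[g]_-$ and $[g]_0$ lie in $Q_\rho$, as
does~$[g]_+$.
\end{proof}

\subsection{Proof of $({\rm g})\Rightarrow({\rm i})$}

The Weyl group of a proper parabolic subgroup $Q\supset B$ keeps the highest
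root positive, while every element of $W_J\wnot W_J$ makes it negative. So $Q$
does not meet $P\wnot P$, and contains no positive elements by
Theorem~\ref{th:pos}. The same follows for $Q^T$ and for all $\Lo$-conjugates of
these groups.

\subsection{Proof of $({\rm i})\Rightarrow({\rm h})$}
\label{sec:i-h}

Let $g\in G_{\ge0}$, and factor $[g]_-$ into lower factors. Up to a positive
multiple, $\Delta^i_{l\overline s_i,1}(g)$ equals
$\sum\langle v_i,[e,f]v_i\rangle$. Here $e=\Ad(l^T)^{-1}e_i$, and the sum is
over the factors $\exp(f)$ of index~$i$. By Lemma~\ref{lem:pair}, a term is zero
if $[e,f]=0$, and positive otherwise.

For ordinary $i$, the sum is thus positive if and only if the index $i$ occurs.
For $i=\kappa$ and $e$ in the root space of $\beta_d$, we see
from~\eqref{eq:position} that $[e,f]=0$ exactly when the point of $\exp(f)$
lies in~$E_{d-1}$. As $l$ varies, $E_{d-1}$ is replaced by an arbitrary
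hyperplane. In view of~\eqref{eq:move}, the first half of (h) is therefore
equivalent to the following condition:
\begin{itemize}
\item[(h$'$)] every ordinary index occurs in $[x]_-$, and $\rk(x^d)=d$.
\end{itemize}
The second half of (h) is the same condition for~$x^T$.

Assume~(i). If an ordinary index $i$ did not occur in $[x]_-$, then $x$ would
lie in the maximal parabolic subgroup containing $B$ that omits~$\alpha_i$. By
Lemma~\ref{lem:growth}, the sequence $\rk(x^k)$ increases strictly until it
reaches~$d$. So $x$ satisfies~(h$'$), and likewise for~$x^T$.

\section{Proof of Theorem~\ref{th:exp}}

Let $m$ be half the Coxeter number of $\Sigma$, that is, $r$, $p$, or~$6$. We
use the following fact from \cite[Section~V.6]{bourbaki}. In an irreducible
Weyl group with longest element $-1$ and Coxeter number $h$, the concatenation
of $h/2$ copies of any ordering of the simple reflections is a reduced word for
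the longest element.

\subsection{The lower bound}

Let
\[
x=\prod_{i\in\Theta}y_i(1)\cdot\prod_{j\in J}\overline s_j\cdot u,
\qquad u\in U^{>0}.
\]
Then $x\in BcB$ for a Coxeter element $c$, so $x^m\in B\wnot B$. Also $x^T$, and
hence $(x^T)^m$, lies in $P\wnot P$. Thus $x$ is oscillatory. By
\eqref{eq:step}, the length of $w(x^k)$ in $W'$ is at most $k|\Theta|$. The
length of $\wnot'$ is $r$, $p(p-1)$, or $12$, which is $m|\Theta|$ in each
case. So $x^k$ is not positive for $k<m$.

\subsection{A lemma on descents}

Formula~\eqref{eq:step} does not tell us which leaf a special factor
contributes. The next lemma provides the information we need. A simple root
$\beta$ of $W'$ is a \emph{descent} of $w\in W'$ if $w\beta<0$.

\begin{lemma}
\label{lem:descents}
Let $g_0\in G_{\ge0}$, let $z_1,\dots,z_n$ be lower factors, and put
$g_j=g_0z_1\cdots z_j$. Let $A$ be the set of leaves that are descents of at
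least one of the elements $w_j=w(g_j)$, $0\le j\le n$. Then
$\rk(z_1\cdots z_n)\le|A|$.
\end{lemma}

\begin{proof}
Put $\rho=|A|$. The root $\beta$ in \eqref{eq:step} is a descent of $w(gy)$, so
the leaves contributed by the $z_j$ belong to~$A$. We may therefore assume that
$0<\rho<d$.

We first claim that if $g_j\in BvB$, and $z_j$ is special with point in
$E_k\setminus E_{k-1}$, then
\begin{equation}
\label{eq:claim}
v\beta_k<0 .
\end{equation}
Suppose that $v\beta_k>0$, and take $l$ as in~\eqref{eq:position}. If $k>1$,
then $g_jb\,\overline s_{\gamma_{k-1}}\in Bv'B$, where either
$v'=vs_{\gamma_{k-1}}$, or $v'=v$ and $v\gamma_{k-1}<0$. In the first case,
$v'\beta_{k-1}=v\beta_k>0$. In the second case,
$v'\beta_{k-1}=v\beta_k-2v\gamma_{k-1}>0$. Continuing in this way, we find that
$g_jl\in Bv''B$ with $v''\alpha_\kappa>0$. But $g_jl=g_{j-1}l\,y_\kappa(t)$ with
$t>0$, so this contradicts Lemma~\ref{lem:step}.

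Choose $\tau\in W_J$ sending $\{\beta_1,\dots,\beta_\rho\}$ to~$A$. There is
$l\in\Lo$ such that $g_nl\in Bw_n\tau B$. Replacing $g_0$ by $g_0l$ and each
$z_j$ by $l^{-1}z_jl$ changes neither the $w_j$ nor the rank. So we may assume
that $l=1$. Let $W_\rho$ be the Weyl group of~$Q_\rho$; then $W_\rho\cap W_J$ is
the stabilizer of $\{\beta_1,\dots,\beta_\rho\}$ in~$W_J$. Define
$\tau_j\in W_J$ by $g_j\in Bw_j\tau_jB$.

We show by descending induction that $\tau_j\in\tau(W_\rho\cap W_J)$, and that
the point of each special $z_j$ lies in~$E_\rho$. Assume the first statement for
some $j\ge1$. If $z_j$ is special with point in $E_k\setminus E_{k-1}$, then
$\tau_j\beta_k\in A$ by~\eqref{eq:claim}, so $k\le\rho$. Hence $z_j\in Q_\rho$
in all cases, and $w_{j-1}\tau_{j-1}\in w_j\tau W_\rho$. Now $w_j$ is $w_{j-1}$
or $w_{j-1}s_\beta$, where $\beta$ is an ordinary simple root or an element
of~$A$. Since $\tau^{-1}s_\beta\tau\in W_\rho$, we have
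$w_j\tau W_\rho=w_{j-1}\tau W_\rho$. Thus $\tau_{j-1}\in\tau W_\rho$, which
completes the induction.
\end{proof}

\subsection{The upper bound}
\label{sec:upper}

Let $x\in G_{\ge0}$ satisfy condition~(h$'$) of Section~\ref{sec:i-h}. We will
show that $x^m\in P\wnot P$. Applied to $x$ and $x^T$, this proves that (h)
implies $x^m\in G_{>0}$, and so finishes the proofs of Theorems~\ref{th:osc}
and~\ref{th:exp}.

Write $x=n\pi$, where $\pi\in P_{\ge0}$ and $n$ is a product of lower factors
with index sequence~$\ii$. In the product $n\pi n\pi\cdots$, move all lower
factors to the left by~\eqref{eq:move}. We obtain an infinite sequence of lower
factors with indices $\ii\,\ii\cdots$. Its first $k$ periods multiply
to~$[x^k]_-$.

By the \emph{rank of a segment} of this sequence, we mean the rank of the span
of its points. By~\eqref{eq:equiv}, it equals the rank of the corresponding
subproduct of $n\pi n\pi\cdots$. This has two consequences.
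\begin{itemize}
\item[(R1)] The rank of a segment does not change under a shift by one period.
\item[(R2)] The rank of $k$ consecutive periods, starting at any place,
increases strictly with $k\ge0$ until it reaches~$d$.
\end{itemize}
To see (R2), apply Lemma~\ref{lem:growth} to a cyclic shift $x'$ of the
product~$n\pi$. The power $(x')^{d+1}$ contains $x^d$ as a subproduct, and so
has rank~$d$.

By~\eqref{eq:step}, $w(x^m)$ is the Demazure product of a word in $W'$ with one
letter for each factor. At any place of this word, we may insert the
reflections in the current descents without changing the product. By
Lemma~\ref{lem:descents}, a segment of rank $\rho$ then supplies at least $\rho$
distinct leaves. If the enlarged word has a subword with product $\wnot'$, we
are done.

\smallskip
\emph{Type $C_r$.} Here $\rk(x^r)=r$, so all $r$ leaves occur. The product of
their reflections is~$\wnot'$.

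\smallskip
In the other two types, let $0$ denote the ordinary index adjacent to~$\kappa$.
Mark one occurrence of $0$ in~$\ii$. The marked factors cut the first $m$
periods into segments:
\[
S_0\;0\;S_1\;0\;\cdots\;0\;S_{m-1}\;0\;S_m .
\]
We call a segment between two consecutive marked factors a \emph{gap}. By (R1)
and (R2), all gaps have the same rank, which is at least~$1$.

\smallskip
\emph{Case 1: the gaps have rank $1$ for every choice of the mark.}
The occurrences of $0$ cut the cyclic word $\ii$ into arcs, and only one arc
contains~$\kappa$. Indeed, otherwise there would be two marks whose successive
gaps overlap in special factors. All points would then coincide from some place
on, contrary to~(R2).

Special factors commute with ordinary factors of index other than~$0$. So we
can merge the special factors of each gap into a single one. If the arc
containing $\kappa$ passes through the end of $\ii$, we do this at the end of a
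period, and if special factors then stand at both ends of the first $m$
periods, we drop the last one. In this way we obtain an element $n'$, with
$[x^m]_-\in n'U_-^{\ge0}$, whose index sequence consists of $m$ copies of one
word. This word contains all ordinary indices, and contains $\kappa$ exactly
once. It suffices to show that $n'\in P\wnot P$.

Let $\xi_1,\xi_2,\dots$ be the successive points of the merged sequence. By (R1)
and (R2), any $d$ consecutive ones are independent. Choose $l_k\in\Lo$ such that
$l_kE_j=\xi_k+\dots+\xi_{k+j-1}$ for all $j\le d$. The flag of $l_{k+1}$ is
obtained from that of $l_k$ by changing the point and then, if $d=3$, the line.
So $l_k^{-1}l_{k+1}$ is a product of $d-1$ elements of $\Lo$, the $j$th of which
lies in $Bs_{\gamma_j}B$. Thus $l_1^{-1}n'l_{m+1}$ is a product of elements
$y_i(t)$ with $i\in\Theta$ and $t>0$, in which each $y_\kappa(t)$ is followed by
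$d-1$ such elements of~$\Lo$. The corresponding word in $W$ has a subword
$\mathbf c$ that consists of $m$ copies of an ordering of $I$ and includes all
letters from~$J$. This subword is a reduced word for~$\wnot$.

We claim that the Bruhat cell of each initial subproduct is given by the
Demazure product of its word. For a letter from $\Theta$, the induction step is
Lemma~\ref{lem:step}. For $v\in W$, let $\ell_J(v)$ be the number of letters
from $J$ in a reduced word for~$v$. It counts the short inversions of $v$, and
is monotone in the Bruhat order by the subword property. Let $s$ be the $k$th
letter from $J$, and let $v$ be the Demazure product of the preceding letters.
Then $\ell_J(v)\le k-1$, while comparison with an initial segment of
$\mathbf c$ gives $\ell_J(v*s)\ge k$. So $vs>v$ and $BvB\cdot BsB=BvsB$, which
proves the claim. It follows that $l_1^{-1}n'l_{m+1}\in B\wnot B$.

\smallskip
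\emph{Case 2: type $B_p$, and the gaps have rank $2$ for some mark.}
Each of the $p-1$ gaps $S_1,\dots,S_{p-1}$ supplies both leaves. Their
reflections commute with all ordinary reflections except~$s_0$. So the enlarged
word has a subword with product $c^{\,p-1}$, where $c$ is a product of the
ordinary reflections and $s_{\beta_1}s_{\beta_2}$, each taken once. These
elements generate a Coxeter group of type $B_{p-1}$ with longest
element~$\wnot'$. Hence $c^{\,p-1}=\wnot'$.

\smallskip
\emph{Case 3: type $F_4$, and the gaps have rank at least $2$ for some mark.}
By (R2), two consecutive gaps have rank $3$ together. Write the $k$th period as
$X_k\,0\,Y_k$. Thus $S_0=X_1$, $S_6=Y_6$, and $S_k=Y_kX_{k+1}$ for
$1\le k\le5$.

Suppose first that $S_0\,0\,S_1$ and $S_5\,0\,S_6$ both have rank~$2$. By (R1),
so do $Y_1X_2\,0\,Y_2$ and $X_2\,0\,Y_2X_3$. Their union $S_1\,0\,S_2$ has
rank~$3$, so they span two distinct lines. Their common part $X_2\,0\,Y_2$
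therefore has rank~$1$. By (R1) again, all special factors of $n$ have the same
point. After a conjugation by $\Lo$, the element $n$ is a product of factors
$y_0(t)$ and $y_\kappa(t)$. As in $SL_3(\RR)$, such a product can be rewritten
as $y_0(t_1)y_\kappa(t_2)y_0(t_3)$ with $t_1,t_2,t_3\ge0$. With this
factorization of $n$, we are in Case~1.

Otherwise, one of the two end segments has rank~$3$. Let $A_k$ be the set of
leaves supplied by~$S_k$. Then $|A_k|\ge2$ for $1\le k\le5$, and
$A_k\cup A_{k+1}$ contains all three leaves for $1\le k\le4$, as well as for
$k=0$ or $k=5$. We need to find a subword with product $\wnot'$ in
$A_0\,0\,A_1\,0\cdots0\,A_6$. Since $\wnot'$ is an involution, we may reverse
this word, and so assume that $A_5\cup A_6$ contains all leaves.

Shrink $A_1,\dots,A_4$ to two-element sets, keeping consecutive ones distinct.
We can name the leaves $a,b,c$ so that $A_1=\{a,b\}$ and $A_2=\{b,c\}$. Then
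$a\in A_3$ and $b\in A_3\cup A_4$. Up to the order of commuting letters, our
word contains one of the subwords
\begin{equation}
\label{eq:D4}
0\,ab\,0\,bc\,0\,a\cdot b\,0\,bc\,,\qquad
0\,ab\,0\,bc\,0\,a\cdot 0\,b\,0\,c\,.
\end{equation}
Let $a$, $0$, and $b$ act on quadruples by exchanging the entries in positions
$(1,2)$, $(2,3)$, and $(3,4)$, and let $c$ exchange and negate the last two
entries. The common beginning of the words~\eqref{eq:D4} takes $(1,2,3,4)$ to
$(-1,3,4,-2)$. Either ending takes the latter to $(-1,-2,-3,-4)$. So both words
have product $-1=\wnot'$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky,
Parametrizations of canonical bases and totally positive matrices,
\emph{Adv. Math.} \textbf{122} (1996), 49--149.

\bibitem{BZ}
A.~Berenstein and A.~Zelevinsky,
Total positivity in Schubert varieties,
\emph{Comment. Math. Helv.} \textbf{72} (1997), 128--166.

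\bibitem{BT}
A.~Borel and J.~Tits,
Groupes r\'eductifs,
\emph{Publ. Math. IH\'ES} \textbf{27} (1965), 55--150;
Compl\'ements, \emph{ibid.} \textbf{41} (1972), 253--276.

\bibitem{bougerol}
P.~Bougerol,
Kalman filtering with random coefficients and contractions,
\emph{SIAM J. Control Optim.} \textbf{31} (1993), 942--959.

\bibitem{bourbaki}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie}, Ch.~IV--VI, Hermann, Paris, 1968.

\bibitem{FK}
J.~Faraut and A.~Kor\'anyi,
\emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky,
Double Bruhat cells and total positivity,
\emph{J. Amer. Math. Soc.} \textbf{12} (1999), 335--380.

\bibitem{FZosc}
S.~Fomin and A.~Zelevinsky,
Totally nonnegative and oscillatory elements in semisimple groups,
\emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 3749--3759.

\bibitem{GK}
F.~R.~Gantmacher and M.~G.~Krein,
\emph{Oscillation matrices and kernels and small vibrations of mechanical
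systems}, AMS Chelsea, Providence, 2002.

\bibitem{GW}
O.~Guichard and A.~Wienhard,
Generalizing Lusztig's total positivity,
\emph{Invent. Math.} \textbf{239} (2025); arXiv:2208.10114.

\bibitem{GW2}
O.~Guichard and A.~Wienhard,
Generalizing Lusztig's total positivity II: geometric properties,
arXiv:2606.10761.

\bibitem{koufany}
K.~Koufany,
Semi-groupe de Lie associ\'e \`a un c\^one sym\'etrique,
\emph{Ann. Inst. Fourier} \textbf{45} (1995), 1--29.

\bibitem{loewner}
C.~Loewner,
On totally positive matrices,
\emph{Math. Z.} \textbf{63} (1955), 338--340.

\bibitem{lusztig}
G.~Lusztig,
Total positivity in reductive groups,
in: \emph{Lie theory and geometry}, Progr. Math. \textbf{123},
Birkh\"auser, 1994, 531--568.

\bibitem{whitney}
A.~M.~Whitney,
A reduction theorem for totally positive matrices,
\emph{J. Analyse Math.} \textbf{2} (1952), 88--92.

\end{thebibliography}

\end{document}
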